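\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Crys}{Crys}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\Hl}{\mathrm{H}}
\newcommand{\rr}{\mathbf{R}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}
\title[A short proof of the crystalline Berthelot conjecture]{A short proof of
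the crystalline incarnation of Berthelot's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Proietto, Tonini and Zhang proved that crystals up to isogeny are stable
under higher direct images along a smooth and proper morphism of smooth schemes
in characteristic $p$. We deduce their theorem from two elementary lemmas on
complexes of modules, applied to the \v{C}ech--Alexander complex. The same
argument shows that these direct images commute with base change.
\end{abstract}
\maketitle

\section*{Introduction}

A category of coefficients should be stable under higher direct images along
smooth and proper morphisms. For modules with integrable connection in
characteristic $0$ this is provided by the Gauss--Manin connection, and for
lisse $\ell$-adic sheaves by smooth and proper base change. For $p$-adic
coefficients in characteristic $p$ the problem goes back to Berthelot
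\cite[(4.3)]{Ber86}, and it takes a different form for each kind of coefficient
(see the survey \cite{Laz16}). Xu \cite{Xu19} has treated convergent
isocrystals. This note concerns crystals up to isogeny.

Fix a perfect field $k$ of characteristic $p>0$, with ring of Witt vectors $W$,
and put $K=W[1/p]$. For a $k$-scheme $X$, write $\Crys(X/W)$ for the category of
crystals of finite presentation on $(X/W)_\crys$. Inverting $p$ on its morphisms
gives the category $I_\crys(X/W)$ of isocrystals. We give a short proof of the
main theorem of \cite{DTZ23}.

\begin{mainthm}[Di Proietto--Tonini--Zhang]\label{main}
Suppose that $X$ and $S$ are smooth and quasi-compact over $k$ and that
$f\colon X\to S$ is smooth and proper. For every $E\in\Crys(X/W)$ and every
$q\geq0$, the sheaf $\rr^qf_{\crys*}E$ is isomorphic, in the isogeny category of
$\sO_{S/W}$-modules, to an object of $\Crys(S/W)$. Thus $\rr^qf_{\crys*}$ sends
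$I_\crys(X/W)$ to $I_\crys(S/W)$.
\end{mainthm}

The case $E=\sO_{X/W}$ is due to Morrow \cite{Mor}. The difficulty in general is
that Berthelot's base change theorem \cite[Theorem 7.8]{BO78} needs a flat
crystal, and no flat lattice is available (see the question in the introduction
of \cite{ES15}). Earlier base change results without flatness are in
\cite{Shi07} and \cite{ES15}. The authors of \cite{DTZ23} build a theory of
derived base change up to isogeny. They treat bases killed by a power of $p$ by
cohomological descent to de Rham complexes, and pass to $p$-adic bases by
derived limits. Along the way they follow powers of $p$ through truncations and
spectral sequences. Finally they glue by Zariski descent for isocrystals.

We need none of these steps. Let $A$ be a $p$-adic lift of a small affine open
subset of $S$. The \v{C}ech--Alexander complex of $E$ is a complex $C$ of
$A$-modules with
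\[
(\rr^qf_{\crys*}E)(R)=\Hl^q(C\otimes_AR)
\]
for every affine thickening $\Spec R$ mapping to $\Spec A$. The tensor product
is the ordinary one, and for this reason the formula holds whether or not $E$ is
flat. The modules $\Hl^q(C)$ are finitely generated and define a crystal on the
whole of $S$. What is left is to bound, independently of $R$, the power of $p$
which kills the kernel and the cokernel of
\[
\Hl^q(C)\otimes_AR\longrightarrow\Hl^q(C\otimes_AR).
\]
This follows by dimension shifting, because the terms of $C$ and its cohomology
modules are flat up to a power of $p$. It does no harm that $C$ is unbounded,
since $A$ has finite global dimension. As the bound holds for every $A$-algebra
$R$, we also recover the base change theorem which is used in \cite{DTZ23} to
prove the K\"unneth formula.

\begin{mainthm}[Di Proietto--Tonini--Zhang]\label{bc}
In the situation of Theorem \ref{main}, let $v\colon S'\to S$ be a morphism of
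$k$-schemes, and let $h$ and $f'$ be the projections from $X\times_SS'$ to $X$
and $S'$. Then the base change map
\[
v_\crys^*\rr^qf_{\crys*}E\longrightarrow\rr^qf'_{\crys*}h_\crys^*E
\]
is an isomorphism in the isogeny category, and both sides are isocrystals.
\end{mainthm}

Several ideas are borrowed. The plan of mapping a Gauss--Manin crystal to
$\rr^qf_{\crys*}E$ is Morrow's, and \cite{DTZ23} follows it. The use of Lemma
\ref{projective} as a substitute for flatness comes from \cite[\S2.1]{DTZ23}; we
prove that lemma directly, by the classical argument for modules with connection
(compare \cite[Proposition 8.8]{Kat70}). Working with the \v{C}ech--Alexander
complex in preference to the de Rham complex is the point of view of
\cite{BdJ11} and \cite{Dri18}. Computing all base changes from one complex is
Grothendieck's method in coherent cohomology \cite[\S5]{Mum70}, and Lemma
\ref{finite} is an elementary counterpart of \cite[Appendix B]{BO78}.

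Another way to handle a non-flat crystal is to promote it to a crystal of
perfect complexes, as in \cite[\S5]{Bha23}; direct images of such crystals
appear in \cite{GR22}. To reach Theorem \ref{main} in that way one must still
compare the direct image of the new object with that of $E$, and then pass to
cohomology sheaves. The argument below involves only modules and ordinary tensor
products.

The paper has three sections. In \S\ref{sec:crystals} we prove what we need
about crystals on a smooth scheme. In \S\ref{sec:complex} we construct $C$ and
prove the two lemmas on complexes. Theorems \ref{main} and \ref{bc} are deduced
in \S\ref{sec:push}. No result of \cite{DTZ23} or \cite{Mor} is used.

\section*{Notation}

For a $W$-algebra $A$ we put $A_n=A/p^n$. \emph{Complete} means $p$-adically
separated and complete, and \emph{torsion} means $p$-power torsion. Crystalline
sites are those of \cite[Tag 07GI]{Stacks}, and we call their objects
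\emph{thickenings}. A sheaf $F$ induces a Zariski sheaf $F_T$ on each thickening
$T$. If $T=\Spec R$ we write $F(R)$ for $F(T)$.

A morphism $\phi$ in an abelian category is a \emph{$p^c$-isogeny} if $p^c$
kills its kernel and cokernel. There is then a morphism $\psi$ with
$\phi\psi=p^{2c}$ and $\psi\phi=p^{2c}$. So $\phi$, and its image under any
additive functor, is invertible in the isogeny category.

We use two facts on limits. Let $B$ be a Noetherian ring, let $(D_n)_{n\geq1}$
be an inverse system of $B$-modules with $D_{n+1}/p^n=D_n$, and let
$D=\varprojlim D_n$.
\begin{itemize}
\item[(L1)] $D$ is complete and $D/p^n=D_n$ \cite[Tag 09B8]{Stacks}.
\item[(L2)] If each $D_n$ is flat over $B/p^n$, then $D$ is flat over $B$, and
$M\otimes_BD=\varprojlim M\otimes_BD_n$ for every finitely generated $B$-module
$M$ \cite[Tag 0912]{Stacks}.
\end{itemize}

\section{Crystals on smooth schemes}\label{sec:crystals}

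This section has two aims: to show that a crystal is flat up to a power of $p$,
and to extract a crystal from a sheaf which satisfies only flat base change. We
first recall the local structure of the crystalline site.

\subsection{Lifts and their products}\label{sub:lifts}

Let $(T,I,\gamma)$ be an affine PD-scheme over the PD-ring $(W_n,(p))$, and let
$Y$ be smooth over $V(I)$. Let $Z_0,\dots,Z_r$ be smooth affine $T$-schemes
lifting open subsets $Y_0,\dots,Y_r$ of $Y$. By flatness $\gamma$ extends to
$Z_i$, which thus becomes an object of $(Y/T)_\crys$. Every affine thickening of
an open subset of $Y_i$ maps to $Z_i$, because smooth algebras have the lifting
property for nil ideals \cite[Tag 07K4]{Stacks}. The product of the $Z_i$ in
$(Y/T)_\crys$ is the PD-envelope $Z$ of $\bigcap Y_i$ in
$Z_0\times_T\dots\times_TZ_r$. It is affine if $Y$ is separated. The next lemma
is standard (compare \cite[3.32]{BO78}).

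\begin{lem}\label{products}
The projections $Z\to Z_i$ are flat. The formation of $Z$ commutes with base
change along any PD-morphism $(T',I',\gamma')\to(T,I,\gamma)$, where $Y$ is
replaced by $Y\times_{V(I)}V(I')$.
\end{lem}

\begin{proof}
The claims are local, so we may assume that all the $Y_i$ equal $Y$ and that $Y$
has \'etale coordinates $y_1,\dots,y_e$ over $V(I)$. Lifts $y_{il}\in\sO(Z_i)$
of the $y_l$ are \'etale coordinates on $Z_i$ over $T$. Hence a morphism from a
thickening to $Z_i$ amounts to a choice of lifts of $y_1,\dots,y_e$. A morphism
to $Z$ therefore amounts to a morphism to $Z_0$ together with $re$ sections of
the PD-ideal, namely the images of the $y_{il}-y_{0l}$ for $i\geq1$. So $\sO(Z)$
is the PD-polynomial algebra over $\sO(Z_0)$ on these differences. This algebra
is a free module and commutes with base change. The same holds with any $Z_i$ in
place of $Z_0$.
\end{proof}

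In the rest of this section $Y$ is smooth and quasi-compact over $k$.

\begin{defn}
A \emph{chart} of $Y$ is an affine open $U\subseteq Y$ together with a complete
$W$-algebra $A$ lifting $\sO(U)$, for which there are $x_1,\dots,x_d\in A$ making
every $A_n$ \'etale over $W_n[x_1,\dots,x_d]$. We often denote it by $A$. An
\emph{atlas} is a finite family of charts covering $Y$.
\end{defn}

Atlases exist, since \'etale algebras lift uniquely along nilpotent thickenings.
The ring $A$ is a quotient of a ring of restricted power series over $W$, so it
is Noetherian. The element $p$ is a non-zero-divisor by (L2), it lies in every
maximal ideal, and $A_1$ is regular of dimension $d$. Hence $A$ is regular of
dimension $d+1$. In particular it has finite global dimension.

\subsection{Flatness up to isogeny}

For $G\in\Crys(Y/W)$ and a chart $A$ we put $G(A)=\varprojlim G(A_n)$. By (L1)
this is a complete $A$-module with $G(A)/p^n=G(A_n)$, so it is finitely
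generated. It carries a connection, the limit of those on the $G(A_n)$
\cite[Theorem 6.6]{BO78}.

\begin{defn}
An $A$-module is \emph{flat up to isogeny} if multiplication by some power of
$p$ on it factors through a flat $A$-module.
\end{defn}

\begin{lem}\label{projective}
Multiplication by some power of $p$ on $M=G(A)$ factors through a finite free
$A$-module. In particular $M$ is flat up to isogeny.
\end{lem}

\begin{proof}
It suffices to show that $M[1/p]$ is projective over $A[1/p]$. Indeed, a
surjection $A^l\to M$ then splits after inverting $p$, and we can clear
denominators. So let $(O,\m)$ be the local ring of $A[1/p]$ at a maximal ideal.
We show that $M\otimes_AO$ is free.

The ring $O$ is regular of dimension at most $d$. Since $A[1/p]$ is an affinoid
algebra, $O/\m$ is finite over $K$ \cite[6.1.2]{BGR84}. Let $g_i$ be the minimal
polynomial over $K$ of the image of $x_i$ in $O/\m$. Then $t_i=g_i(x_i)$ lies in
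$\m$ and $g_i'(x_i)$ is a unit. The derivations
$\partial_i=g_i'(x_i)^{-1}\partial/\partial x_i$ of $O$ satisfy
$\partial_it_j=\delta_{ij}$. So $t_1,\dots,t_d$ are independent in $\m/\m^2$,
and therefore generate $\m$. It follows that $\sum t_i\partial_i$ acts on
$\m^\nu/\m^{\nu+1}$ as multiplication by $\nu$. Hence, for $\nu\geq1$, an ideal
$J\subseteq\m^\nu$ stable under the $\partial_i$ lies in $\m^{\nu+1}$. By
Krull's theorem, every proper ideal stable under the $\partial_i$ is zero.

Take a minimal system of generators $e_j$ of $M\otimes_AO$. Let $J\subseteq\m$
be the ideal generated by the coefficients of all relations $\sum a_je_j=0$.
Applying the connection to such a relation gives
$\sum(\partial_ia_j)e_j+\sum a_j\nabla_{\partial_i}e_j=0$, whence
$\partial_ia_j\in J$. Thus $J=0$ and the $e_j$ form a basis.
\end{proof}

\subsection{The crystal of stable images}

The following construction takes place modulo powers of $p$ and on all of $Y$ at
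once. It does not require $Y$ to be separated.

\begin{lem}\label{stable}
Fix an atlas of $Y$, an $\sO_{Y/W}$-module $F$ and an integer $a\geq0$. Suppose
that for each chart $A$ of the atlas:
\begin{itemize}
\item[(i)] the map $F(A_n)\otimes_AR\to F(R)$ is bijective for every $n$ and
every flat morphism of thickenings $\Spec R\to\Spec A_n$;
\item[(ii)] we are given a finitely generated $A$-module $H_A$ and compatible
$A$-linear injections $H_A/p^n\to F(A_n)$, each with the same image as
$F(A_{n+a})\to F(A_n)$.
\end{itemize}
Then there are $G\in\Crys(Y/W)$ with $G(A)=H_A$ and a morphism
$\eta\colon G\to F$ which induces the given injections.
\end{lem}

\begin{proof}
Take a finite nonempty sequence of charts of the atlas, and let $P_n$ be the
product of the corresponding thickenings $\Spec A_n$. By Lemma \ref{products},
$P_n$ is the reduction of $P_{n+a}$ modulo $p^n$. Define
\[
G_{P_n}=\text{image of }\bigl(F_{P_{n+a}}\longrightarrow F_{P_n}\bigr).
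\]
These subsheaves are respected by the transition maps of $F$, both as $n$ varies
and along the projections between such products.

Let $A$ be a term of the sequence and let $\Spec R\subseteq P_{n+a}$ be an
affine open subset. By Lemma \ref{products}, $R$ is flat over $A_{n+a}$. By (i),
the map $F(R)\to F(R/p^n)$ is obtained from $F(A_{n+a})\to F(A_n)$ by tensoring
with $R$. Flat base change preserves images, so (ii) shows that the natural map
\begin{equation}\label{cartesian}
H_A\otimes_A\sO_{P_n}\longrightarrow G_{P_n}
\end{equation}
is an isomorphism, for each term $A$ of the sequence.

Now every thickening $T$ admits locally a morphism $\alpha\colon T\to\Spec A_n$
for some $A$ and $n$, and we put $G_T=\alpha^*(H_A/p^n)$. Enlarging $n$ changes
nothing. Two choices of $(A,\alpha)$ define a morphism from $T$ to a double
product $P_n$, and \eqref{cartesian} identifies both candidates for $G_T$ with
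the pullback of $G_{P_n}$. These identifications are transitive, by
\eqref{cartesian} for triple products. So the $G_T$ glue. They are finitely
presented and compatible with pullback by construction, hence they form a
crystal $G$. Finally, the maps $\alpha^*(H_A/p^n)\to F_T$ given by two choices
agree, since both come from the inclusion $G_{P_n}\subseteq F_{P_n}$. They
define $\eta$.
\end{proof}

As a first application we obtain the well-known existence of torsion free
lattices.

\begin{cor}\label{lattice}
Given an atlas of $Y$ and $E\in\Crys(Y/W)$, there is an isogeny of sheaves
$E\to E'$ with $E'\in\Crys(Y/W)$ and with $E'(A)$ torsion free for every chart
$A$ of the atlas.
\end{cor}

\begin{proof}
Let $H_A$ be the torsion submodule of $M=E(A)$. Choose $a$ such that $p^a$ kills
all the $H_A$, and let $F$ be the sheaf kernel of $p^a\colon E\to E$. Condition
(i) holds because $E$ is a crystal. The map $H_A/p^n\to F(A_n)\subseteq M/p^n$
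is injective because $M/H_A$ is torsion free. If $p^am\in p^{n+a}M$ then
$m\in H_A+p^nM$, which gives (ii). Let $E'$ be the cokernel of the resulting map
of crystals $G\to F\subseteq E$. It is a crystal of finite presentation with
$E'(A)=M/H_A$, and $p^a$ kills the kernel of $E\to E'$.
\end{proof}

\section{Base change for the \v{C}ech--Alexander complex}\label{sec:complex}

Here we express the relative crystalline cohomology, over all thickenings of a
chart, by one complex of modules. We then study how the cohomology of such a
complex behaves under tensor product.

\begin{setting}\label{setting}
Let $f\colon X\to S$ be as in Theorem \ref{main}, and fix an atlas of $S$. For
each of its charts $(U,A)$, cover $X_U=f^{-1}(U)$ by finitely many affine open
subsets $X_j$ having \'etale coordinates $y_1,\dots,y_e$ over $U$. Lift
$\sO(X_j)$ to a complete $A$-algebra $B^{(j)}$ such that each $B^{(j)}_n$ is
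\'etale over $A_n[y_1,\dots,y_e]$. As $A$ and $j$ vary, the $B^{(j)}$ form an
atlas of $X$. Let $E\in\Crys(X/W)$ be such that all the $E(B^{(j)})$ are torsion
free.
\end{setting}

\subsection{Construction of the complex}

Fix a chart $(U,A)$ of the atlas. By a \emph{PD-algebra over $A$} we mean a
PD-ring $(R,I,\delta)$ with a PD-morphism from $(A_n,(p))$ for some $n$. We put
$X_R=X_U\times_U\Spec R/I$, and we keep the letter $E$ for the pullback of $E$
to $(X_R/R)_\crys$.

\begin{prop}\label{complex}
In Setting \ref{setting} there is a complex $C$ of $A$-modules such that:
\begin{itemize}
\item[(a)] $\Hl^q((X_R/R)_\crys,E)\cong\Hl^q(C\otimes_AR)$ for all $q$,
naturally in the PD-algebra $R$ over $A$;
\item[(b)] each $C^r$ is complete, torsion free and flat up to isogeny;
\item[(c)] each $\Hl^q(C/p)$ is a finitely generated $A$-module.
\end{itemize}
\end{prop}

\begin{proof}
By \S\ref{sub:lifts}, the thickenings $Z_j(R)=\Spec(B^{(j)}\otimes_AR)$ cover
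the final object of the crystalline topos of $X_R/R$. Their products
$Z_{j_0\dots j_r}(R)$ are affine because $X_R$ is separated. The cohomology of a
sheaf on a thickening is its Zariski cohomology, so $E$ has no higher cohomology
on these products. Hence $\Hl^q((X_R/R)_\crys,E)$ is computed, naturally in $R$,
by the \v{C}ech complex of this covering (compare
\cite[Lemma 2.4 and Remark 2.5]{BdJ11}):
\[
C(R)^r=\bigoplus_{j_0,\dots,j_r}E\bigl(Z_{j_0\dots j_r}(R)\bigr).
\]
Lemma \ref{products} and the crystal property give $C(R)=C(A_n)\otimes_{A_n}R$.
Put $C=\varprojlim C(A_n)$. Then $C/p^n=C(A_n)$ by (L1), so $C\otimes_AR=C(R)$.
This proves (a).

For (b), fix $j_0,\dots,j_r$ and write $B=B^{(j_0)}$, $M=E(B)$ and
$Z_{j_0\dots j_r}(A_n)=\Spec D_n$. By Lemma \ref{products}, $D_n$ is flat over
$B_n$, and hence over $A_n$. By (L2), $D=\varprojlim D_n$ is flat over both $B$
and $A$, and the corresponding summand of $C^r$ is
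\[
\varprojlim M\otimes_BD_n=M\otimes_BD.
\]
It is complete by (L1). It is torsion free because $M$ is torsion free and $D$
is $B$-flat. By Lemma \ref{projective}, a power of $p$ on $M$ factors through
some $B^l$. The same power of $p$ on $M\otimes_BD$ then factors through the flat
$A$-module $D^l$.

For (c), take $R=A_1$ in (a). Since $X_U$ is smooth over $U$, the crystalline
cohomology of a crystal on $X_U/U$ is its de Rham cohomology
\cite[Theorem 7.1]{BO78}:
\[
\Hl^q(C/p)\cong\Hl^q\bigl(X_U,E_{X_U}\otimes\Omega^\bullet_{X_U/U}\bigr).
\]
The de Rham complex is bounded, its terms are coherent and its differentials are
$A_1$-linear. As $X_U$ is proper over $U$, the right-hand side is finitely
generated.
\end{proof}

\subsection{Two lemmas on complexes}

The first lemma provides hypothesis (ii) of Lemma \ref{stable}. The second takes
the place of a base change theorem.

\begin{lem}\label{finite}
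Let $A$ be a complete Noetherian ring. Let $C$ be a complex of complete torsion
free $A$-modules such that every $\Hl^q(C/p)$ is finitely generated. Then every
$\Hl^q(C)$ is finitely generated. If $p^a$ kills the torsion of $\Hl^{q+1}(C)$,
then for all $n$ the map $\Hl^q(C)/p^n\to\Hl^q(C/p^n)$ is injective and has the
same image as $\Hl^q(C/p^{n+a})\to\Hl^q(C/p^n)$.
\end{lem}

\begin{proof}
Since $C$ is torsion free, there are exact sequences
\begin{equation}\label{bockstein}
0\longrightarrow\Hl^q(C)/p^n\longrightarrow\Hl^q(C/p^n)\longrightarrow
\Hl^{q+1}(C)[p^n]\longrightarrow0.
\end{equation}
The case $n=1$ shows that $\Hl^q(C)/p$ is finitely generated. So finitely many
cocycles, together with the differential, give a map
$A^l\oplus C^{q-1}\to\Ker(C^q\to C^{q+1})$ which is surjective modulo $p$. Its
source is complete and its target is $p$-adically separated, so it is surjective
by successive approximation. Thus $\Hl^q(C)$ is finitely generated.

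Reduction maps the sequence \eqref{bockstein} for $n+a$ to the one for $n$. It
is surjective on the left-hand terms. On the right-hand terms it is
multiplication by $p^a$, which is zero. This proves the last claim.
\end{proof}

\begin{lem}\label{tor}
Let $A$ be a ring of finite global dimension. Let $C$ be a complex of
$A$-modules, possibly unbounded, such that all $C^j$ and all $\Hl^j(C)$ are flat
up to isogeny. Then for each $q$ there is an integer $c$ such that
\begin{equation}\label{natural}
\Hl^q(C)\otimes_AN\longrightarrow\Hl^q(C\otimes_AN)
\end{equation}
is a $p^c$-isogeny for every $A$-module $N$.
\end{lem}

\begin{proof}
Call a functor on $A$-modules \emph{negligible} if one power of $p$ kills all
its values. By hypothesis $\Tor_i(C^j,-)$ and $\Tor_i(\Hl^j(C),-)$ are
negligible for $i\geq1$. Let $L^j\subseteq C^j$ be the module of coboundaries
and let $Q^j=C^j/L^j$. We have exact sequences
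\[
0\to L^j\to C^j\to Q^j\to0,\qquad 0\to\Hl^j(C)\to Q^j\to L^{j+1}\to0.
\]
We claim that $\Tor_i(L^j,-)$ and $\Tor_i(Q^j,-)$ are negligible for every $j$
and every $i\geq1$. They vanish when $i$ exceeds the global dimension. If the
claim holds for $i+1$, then the first sequence gives it for all the
$\Tor_i(L^j,-)$, and the second then gives it for all the $\Tor_i(Q^j,-)$.

By right exactness of the tensor product, $\Hl^q(C\otimes N)$ is the kernel of
the composite
\[
Q^q\otimes N\xrightarrow{\ u\ }L^{q+1}\otimes N\xrightarrow{\ w\ }
C^{q+1}\otimes N.
\]
The map $u$ is surjective, and its kernel is the image of $\Hl^q(C)\otimes N$.
So the kernel of \eqref{natural} is a quotient of $\Tor_1(L^{q+1},N)$. Its
cokernel is $\Ker w$, a quotient of $\Tor_1(Q^{q+1},N)$. Both are negligible.
\end{proof}

\section{Higher direct images of isocrystals}\label{sec:push}

Theorems \ref{main} and \ref{bc} follow from a statement about lattices.

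\begin{thm}\label{precise}
In Setting \ref{setting}, for each $q\geq0$ there are a crystal
$G^q\in\Crys(S/W)$, a morphism $\eta\colon G^q\to\rr^qf_{\crys*}E$ and an
integer $c$ such that:
\begin{itemize}
\item[(a)] $\eta$ is a $p^c$-isogeny;
\item[(b)] for every $v\colon S'\to S$ as in Theorem \ref{bc}, the composite
$v_\crys^*G^q\to\rr^qf'_{\crys*}h_\crys^*E$ of $v_\crys^*\eta$ with the base
change map is a $p^c$-isogeny.
\end{itemize}
\end{thm}

\begin{proof}[Theorem \ref{precise} implies Theorems \ref{main} and \ref{bc}]
Both theorems depend only on the isogeny class of $E$. By Corollary
\ref{lattice}, applied to the atlas $(B^{(j)})$ of $X$, we may assume that we
are in Setting \ref{setting}. Then (a) gives Theorem \ref{main}. It also shows
that $v_\crys^*\eta$ is invertible in the isogeny category. Since $v_\crys^*G^q$
lies in $\Crys(S'/W)$, part (b) gives Theorem \ref{bc}.
\end{proof}

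\begin{proof}[Proof of Theorem \ref{precise}]
Put $F^q=\rr^qf_{\crys*}E$. Recall that $F^q$ is the sheaf associated with the
presheaf $(V,T,\delta)\mapsto\Hl^q((f^{-1}(V)/T)_\crys,E)$
(\cite[V, 3.2.3]{Ber74}, \cite[Tag 07MJ]{Stacks}). Let $A$ be a chart of the
atlas of $S$, and let $C$ be the complex of Proposition \ref{complex}. The
module $\Hl^q(C\otimes_AR)$ commutes with localisation of $R$, so sheafification
does not change it. Hence
\begin{equation}\label{formula}
F^q(R)=\Hl^q(C\otimes_AR),
\end{equation}
naturally in the thickening $\Spec R$ equipped with a morphism to some
$\Spec A_n$.

We apply Lemma \ref{stable} to $F^q$, with $H_A=\Hl^q(C)$. Hypothesis (i)
follows from \eqref{formula}, because cohomology commutes with flat base change.
Hypothesis (ii) follows from Proposition \ref{complex}(b),(c) and Lemma
\ref{finite}, with one $a$ for the finitely many charts. For every $q$ we obtain
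a crystal $G^q$ with $G^q(A)=\Hl^q(C)$ and a morphism $\eta\colon G^q\to F^q$.
By linearity and the naturality of \eqref{formula}, the value of $\eta$ on $R$
is the natural map
\begin{equation}\label{eta}
\Hl^q(C)\otimes_AR\longrightarrow\Hl^q(C\otimes_AR).
\end{equation}

Each $\Hl^j(C)=G^j(A)$ is now the value of a crystal, so it is flat up to
isogeny by Lemma \ref{projective}. The same is true of each $C^j$, by
Proposition \ref{complex}(b). Lemma \ref{tor} gives an integer $c$ such that
\eqref{eta} is a $p^c$-isogeny for every $A$-algebra $R$, and we take one $c$
for all the charts. Every thickening of $S$ is covered by affine ones which map
to some $\Spec A_n$. This proves (a).

For (b), every thickening of $S'$ is covered by affine thickenings
$\Spec R/I\hookrightarrow\Spec R$ such that $v$ maps $\Spec R/I$ into a chart
$(U,A)$ of the atlas. By smoothness this map lifts to $\Spec R\to\Spec A_n$ for
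$n$ large, which makes $R$ a PD-algebra over $A$. Then
$(v_\crys^*G^q)(R)=\Hl^q(C)\otimes_AR$. As in \eqref{formula}, Proposition
\ref{complex}(a) gives $(\rr^qf'_{\crys*}h_\crys^*E)(R)=\Hl^q(C\otimes_AR)$. The
base change map is induced by pulling back cohomology classes from $X_U/A_n$ to
$X_R/R$. By the naturality in Proposition \ref{complex}(a), the value on $R$ of
the composite in (b) is therefore again \eqref{eta}, which is a $p^c$-isogeny.
\end{proof}

\end{document}
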